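\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\nd}[2]{\langle #1,#2\rangle}

\title{\bf Best-of-Both-Worlds Fairness in Many-to-One Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the assignment of participants to teams when both sides have preferences with ties.
It is known that one can efficiently find a balanced and Pareto optimal allocation in which no participant has justified envy and the justified envy of each team is at most one participant.
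We show that the remaining envy can be eliminated in expectation.
Our polynomial-time algorithm computes a lottery over such allocations that, ex ante, is Pareto optimal and exactly free of justified envy among teams.
No group of participants can improve the worst outcome of each of its members by misreporting.
We also show that exact ex ante fairness is compatible with strategyproofness in expectation if and only if there are at most two teams.
With four or more teams, the least ex ante envy that a strategyproof mechanism can guarantee is exactly half a participant.
\end{abstract}

\section{Introduction}

When students are assigned to schools or doctors to hospitals, fairness usually refers to the people being assigned, whom we call \emph{participants}.
Following \citet{GaleSh62}, one asks that no participant prefer a \emph{team} that has accepted somebody it ranks below her.
If participants are indifferent between some teams, this requirement says nothing about which of those teams receives the strongest participants.

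\citet{IgarashiEtAl25} proposed a fairness notion for the other side.
The envy of team~$i$ toward team~$j$ is \emph{justified} to the extent that it concerns members of $j$ who like $i$ at least as much as $j$.
Their main result is a polynomial-time algorithm, combining round-robin with deferred acceptance, whose output is balanced, Pareto optimal, free of justified envy among participants, and free of justified envy among teams \emph{up to one participant}.
The algorithm is also group-strategyproof for participants.

A slack of one participant is unavoidable for a single allocation, but it can be substantial.
A team that is late in the round-robin order may lose every contested pick, and when each team receives one participant, the guarantee for teams is vacuous.
In fair division, the standard remedy is a lottery that is exactly fair \emph{ex ante} and approximately fair \emph{ex post} \citep{AzizFrSh24}.
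With preferences on both sides, the obvious lottery does not work.

\begin{example}
\label{ex:intro}
There are three teams and three participants $a,b,p$, with the following preferences (parentheses denote ties):
\[
\begin{array}{lll}
1,2\colon\ (a,b)\succ p, & 3\colon\ p\succ b\succ a, & \\[1mm]
a\colon\ (1,2)\succ 3, & b\colon\ 3\succ(1,2), & p\colon\ 1\succ 3\succ 2.
\end{array}
\]
Run the algorithm of Igarashi et al.\ with the teams in a uniformly random order.
If team~$2$ precedes team~$1$, then teams $1,2,3$ receive $p,a,b$, respectively.
Otherwise team~$1$ takes $a$, so $p$ moves on to team~$3$ and displaces $b$, and teams $1$ and $2$ end up sharing $a$ and $b$.
Thus team~$2$ always receives one of $a,b$, whereas team~$1$ does so with probability only $1/2$.
Yet the two teams have the same preference, and both $a$ and $b$ are indifferent between them.
\end{example}

Can the justified envy among teams be removed in expectation without losing any of the ex post guarantees?
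If so, can this be done efficiently, and what happens to the incentives of the participants?

\subsection{Overview of Results}

All preferences are ordinal, and bundles and lotteries are compared by stochastic dominance (SD).
Section~\ref{sec:prelims} contains the definitions.
In Section~\ref{sec:warmup}, we examine two natural approaches.
The first keeps group-strategyproofness but only halves the envy, and the second may fail to terminate.

In Section~\ref{sec:main}, we prove our main result (Theorem~\ref{thm:main}).
For every instance, we compute in polynomial time a lottery that satisfies
\begin{itemize}
\item \emph{ex ante}: team-justified SD-envy-freeness (with no additive error), participant-justified envy-freeness, and Pareto optimality;
\item \emph{ex post}: team-justified SD-envy-freeness up to one participant, participant-justified envy-freeness, balancedness, and Pareto optimality.
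\end{itemize}
The ex post properties are exactly those in Theorem~4.2 of \citet{IgarashiEtAl25}.
A variant of the algorithm is also ex ante fair to participants between whom teams are indifferent (Proposition~\ref{prop:both}).
The lottery comes from an equilibrium of a flow network with prices, and the main difficulty is to compute this equilibrium exactly.
We repeatedly solve a coarse problem in which prices are compared only up to a grid, and refine the grid wherever the coarse solution lies.
In every round, at least one refinement takes place at a price that we are looking for, although we cannot tell which one.

In Section~\ref{sec:SP}, we turn to incentives.
Our algorithm is \emph{maximin group-strategyproof}: no group of participants can misreport so that the worst outcome of every member improves.
For deterministic mechanisms, this is ordinary group-strategyproofness.
One would like to have strategyproofness in expectation as well.
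Our algorithm has this property for two teams, but for three or more teams even its weak form is incompatible with our fairness guarantees.
For four or more teams, we show that the optimal ex ante envy of a strategyproof mechanism is exactly $1/2$.

\subsection{Further Related Work}

Fair division with two-sided preferences was studied by \citet{IgarashiKaSu24}.
\citet{DomanicLaPl17} obtained a stable, Pareto optimal, and group-strategyproof mechanism under ties through the assignment game of \citet{DemangeGa85}, and \citet{KawaseSa26} recently extended these guarantees to gross substitutes preferences.
These mechanisms are deterministic.
Our use of least prices to obtain incentive properties follows this line of work.
Judging an outcome by the worst partner is familiar from many-to-many matching \citep{BaiouBa00,JiaoTi17}.

When all participants are completely indifferent, our main theorem reduces to the guarantee of \citet{AzizFrSh24} for the probabilistic serial rule \citep{BogomolnaiaMo01,KattaSe06}.
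Our final rounding step is the one used there and by \citet{BudishChKo13}.
The closest two-sided result is due to \citet{Han24}, who generalizes both deferred acceptance and probabilistic serial by a limiting construction, for unit-demand agents with strict preferences and objects with weak priorities.
Inequality~\eqref{eq:load} below is the analogue of his fairness condition, with teams in the role of agents.
We allow ties on both sides and teams of any size, and we obtain ex post fairness, incentives for the other side, and an exact polynomial-time algorithm.

Another line of work requires ex ante stable lotteries to be free of \emph{discrimination} \citep{KestenUn15,CooksonSh25,ImamuraKa26}, and Cookson and Shah compute such a lottery in polynomial time with ties on both sides.
In our terms, a team that wants more of a participant must receive her at least as often as any team that she likes equally.
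This requirement rules out Pareto optimality.\footnote{Take three completely indifferent participants. Let teams $1$ and $3$ rank them $a\succ b\succ c$, and let team~$2$ rank them $b\succ a\succ c$. A team that sometimes receives $c$ must have the largest share of both $a$ and $b$, which forces all probabilities to be $1/3$. Whenever team~$2$ receives $a$, it can make a mutually beneficial swap for $b$.}

Finally, the idea of making a simplified model exact only in selected places comes from the polynomial-time algorithm of \citet{FanKi26} for the ARRIVAL problem, which keeps selected periods of the routing functions and averages the rest.
We apply it to comparisons between prices.
Our proofs do not rely on their results.

\section{Preliminaries}
\label{sec:prelims}

An \emph{instance} has teams $T=\{1,\dots,n\}$ and participants $P=\{p_1,\dots,p_m\}$.
Every \emph{party} (team or participant) has a weak order $\succsim$ over the other side.
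The \emph{upper sets} of team~$i$ are the sets $U_i(p)=\{p' : p'\succsim_i p\}$, and those of participant~$p$ are the sets $U_p(i)=\{j : j\succsim_p i\}$.

A \emph{fractional allocation} is a nonnegative matrix $x=(x_{pi})_{p\in P,\,i\in T}$ whose rows sum to~$1$.
We write $x_i(Q)=\sum_{p\in Q}x_{pi}$ and $x_p(J)=\sum_{i\in J}x_{pi}$.
An \emph{allocation} is a partition $A=(A_1,\dots,A_n)$ of $P$, identified with its $0$--$1$ matrix.
It is \emph{balanced} if the sizes of its parts differ by at most one.
A party \emph{weakly prefers} $y$ to $x$ if each of its upper sets has at least as much weight in $y$ as in $x$.
The preference is \emph{strict} if, in addition, one of these inequalities is strict.

\begin{definition}
Let $W_{ij}=\{p : i\succsim_p j\}$.
The \emph{team envy} of $x$ is the maximum of
\[
x_j(U\cap W_{ij})-x_i(U)
\]
over all distinct teams $i,j$ and all upper sets $U$ of $i$.
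A fractional allocation is \emph{team-justified SD-EF} if its team envy is at most~$0$.
An allocation is \emph{team-justified SD-EF1} if its team envy is at most~$1$.
\end{definition}

The latter condition says that $i$ weakly prefers $A_i$ to the set $A_j\cap W_{ij}$ with $i$'s favorite member removed, so it agrees with the definition of \citet{IgarashiEtAl25}.

\begin{definition}
A fractional allocation $x$ is \emph{participant-justified EF} if there are no $p,p',i,j$ with $x_{pj}>0$, $x_{p'i}>0$, $i\succ_p j$, and $p\succ_i p'$.
An allocation (resp., fractional allocation) is \emph{Pareto optimal (PO)} if no allocation (resp., fractional allocation) is weakly preferred by all parties and strictly preferred by one.
\end{definition}

A \emph{lottery} is a distribution over allocations.
It has a property \emph{ex ante} if its matrix of assignment probabilities does, and \emph{ex post} if every allocation in its support does.
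We use the following rounding result.

\begin{lemma}[\citealp{BudishChKo13}]
\label{lem:round}
Given a rational fractional allocation $x$, one can compute in polynomial time a lottery with assignment probabilities $x$ such that
$\lfloor x_i(U)\rfloor\le |A_i\cap U|\le\lceil x_i(U)\rceil$
for every allocation $A$ in its support, every team $i$, and every upper set $U$ of~$i$.
\end{lemma}

Indeed, the upper sets of a team are nested, so these bounds define a network flow polytope with integral vertices, and a point of this polytope can be decomposed into vertices in polynomial time \citep{GrotschelLoSc88}.

A \emph{mechanism} maps instances to lotteries.
Only participants are strategic, and misreports are evaluated according to the true preferences.

\begin{definition}
A mechanism is
\begin{itemize}
\item \emph{SD-strategyproof} if every participant weakly prefers the result of truthful reporting to the result of any misreport of hers;
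\item \emph{weakly SD-strategyproof} if no participant strictly prefers the result of a misreport of hers to the result of truthful reporting;
\item \emph{maximin group-strategyproof} if no nonempty set of participants has a joint misreport under which, for every member, the worst team that she receives with positive probability is strictly better than under truthful reporting.
\end{itemize}
A deterministic mechanism with the last property is called \emph{group-strategyproof}.
\end{definition}

\section{Warm-up: Two Attempts}
\label{sec:warmup}

The first attempt is to randomize the order of the teams in Algorithm~3 of \citet{IgarashiEtAl25}, with their augmented tie-breaking.
By their Theorems~4.2 and~5.2, for every fixed order this algorithm is group-strategyproof, and its output is team-justified SD-EF1, participant-justified EF, balanced, and PO.

\begin{proposition}
\label{prop:half}
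Run this algorithm with the order $1,\dots,n$ or the order $n,\dots,1$, each with probability $1/2$.
The resulting mechanism is SD-strategyproof, has the four properties above ex post, and has ex ante team envy at most $1/2$.
\end{proposition}

\begin{proof}
The ex post properties are inherited.
So is SD-strategyproofness, since truthful reporting is optimal in each of the two runs.
Suppose that $i$ precedes $j$, so that $i$ has at least as many slots as $j$.
The proof of Theorem~4.2 of Igarashi et al.\ shows that if the $k$th slot of $j$ holds some $p\in W_{ij}$, then the $k$th slot of $i$ holds a participant whom $i$ weakly prefers to $p$.
Hence, for any two teams $i,j$ and any upper set $U$ of $i$, the quantity $|A_j\cap U\cap W_{ij}|-|A_i\cap U|$ is at most $0$ in one run and at most $1$ in the other.
\end{proof}

Example~\ref{ex:intro} shows that a uniformly random order does no better.
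We will see in Section~\ref{sec:SP} that, for $n\ge4$, neither does any other SD-strategyproof mechanism with these ex post properties.

The second attempt is to treat participants as divisible.
Each participant offers herself to her best class of teams.
The teams ``eat'' the offers at equal speed, best offers first, until they are full, and whatever is left of a participant is offered to her next class.
This process is then repeated.
Unfortunately, it may run forever, as \citet{CooksonSh25} observed for a related procedure.

\begin{example}
In Example~\ref{ex:intro}, suppose that an amount $y$ of $p$ has moved to team~$3$.
This pushes an amount $y$ of $b$ to teams $1$ and $2$, each of which then holds a total of $(1+y)/2$ of $a$ and $b$.
The amount of $p$ rejected by team~$1$ therefore grows to $(1+y)/2$, and $y$ takes the values $0,\frac12,\frac34,\frac78,\dots$
\end{example}

In the next section, we describe the resting points of such a process by prices and compute one directly.

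\section{Main Algorithm}
\label{sec:main}

Let $q=m/n$ and $H=q+2m+1$.
Give each participant $p$ a \emph{threshold} $r_p\in\{q,q+1,\dots,q+2m\}$.
We build a network whose node set $V$ has one node for each indifference class of each party.
The nodes of a party form a directed path from its best class to its worst, followed by an arc to a sink outside $V$.
We write $\nd pi$ for the node of participant $p$ whose class contains $i$, and $\nd ip$ for the node of team $i$ whose class contains $p$.
For every pair $(p,i)$, there is a \emph{link} from $\nd pi$ to $\nd ip$.
The first node of each participant has one unit of supply.

A \emph{state} $(\pi,x)$ consists of prices $\pi\in[0,H]^V$ and link flows $x_{pi}\ge0$.
The flow on the path arc leaving a node $v$ is $\varphi_v(\pi_v)$, where
\[
\varphi_v(z)=
\begin{cases}
\min\{z,q\} & \text{if $v$ belongs to a team},\\
\min\{\max\{z-r_p,0\},1\} & \text{if $v$ belongs to participant $p$}.
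\end{cases}
\]
The \emph{excess} $\ex(v)$ is the supply of $v$ plus its inflow minus its outflow, and $\ex(S)=\sum_{v\in S}\ex(v)$.
Intuitively, a price below $q$ is the time at which a team finishes eating a class.
A participant passes flow to her next class only at a price above $q$, that is, when the teams in her current class are full.

\begin{definition}
The flows $x$ \emph{respect} a labeling $\ell\colon V\to\mathbb R$ if $\ell\nd pi\le\ell\nd ip$ for all $p$ and $i$, with equality whenever $x_{pi}>0$.
A state in which $x$ respects $\pi$ is a \emph{pre-equilibrium} if all excesses are nonnegative, and an \emph{equilibrium} if all excesses are zero.
\end{definition}

\begin{theorem}
\label{thm:compute}
For any thresholds, there is an equilibrium whose price vector $\pi^0$ is coordinatewise at most that of every equilibrium.
Such an equilibrium can be computed in time polynomial in $n$ and $m$.
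\end{theorem}

We prove Theorem~\ref{thm:compute} in Section~\ref{sec:compute}.
Our main algorithm is Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\lFor{$k\leftarrow1$ \KwTo $m$}{$r_{p_k}\leftarrow q+2k$}
Compute an equilibrium $(\pi^0,x)$ with the least price vector (Theorem~\ref{thm:compute}).\;
\Return the lottery that Lemma~\ref{lem:round} gives for $x$
\caption{Main algorithm}
\label{alg:main}
\end{algorithm}

\begin{example}
In Example~\ref{ex:intro}, change the preference of $p$ to $1\succ2\succ3$.
There is an equilibrium with $x_{a1}=x_{a2}=x_{p1}=x_{p2}=1/2$ and $x_{b3}=1$.
The nodes $\nd a1$, $\nd 1a$, and $\nd 2a$ have price $1/2$, the time at which $a$ is eaten up.
The nodes $\nd p1$ and $\nd 1p$ have price $r_p+1/2$, so half of $p$ moves on to team~$2$.
The nodes $\nd p2$, $\nd 2p$, $\nd b3$, $\nd 3b$, and $\nd 3a$ have price $1$, and all other nodes have price $0$.
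\end{example}

\subsection{Fairness and Efficiency}

\begin{theorem}
\label{thm:main}
Algorithm~\ref{alg:main} runs in polynomial time.
It returns a lottery that is team-justified SD-EF, participant-justified EF, and PO ex ante, and team-justified SD-EF1, participant-justified EF, balanced, and PO ex post.
\end{theorem}

\begin{proof}
The running time follows from Theorem~\ref{thm:compute} and Lemma~\ref{lem:round}.
The rest of the proof applies to any thresholds and any equilibrium $(\pi,x)$.
Summing the excesses along an initial segment of a party's path gives
\begin{equation}
\label{eq:sums}
x_i(U_i(p))=\min\{\pi\nd ip,q\}
\qquad\text{and}\qquad
1-x_p(U_p(i))=\varphi_{\nd pi}(\pi\nd pi).
\end{equation}
All nodes of a party share the same nondecreasing function $\varphi$, so \eqref{eq:sums} implies
\begin{align}
x_{pj}>0\text{ and }i\succ_p j&\ \Longrightarrow\ \pi\nd pi>\max\{\pi\nd pj,r_p\},\label{eq:part}\\
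x_{p'i}>0\text{ and }p\succ_i p'&\ \Longrightarrow\ \pi\nd ip<\min\{\pi\nd i{p'},q\}.\label{eq:team}
\end{align}

\emph{Feasibility and balancedness:}
By \eqref{eq:sums}, $x_p(T)\le1$ and $x_i(P)\le q$ for all $p$ and $i$.
If $x_p(T)<1$ for some $p$, then $\pi\nd ip\ge\pi\nd pi>r_p\ge q$ for every $i$.
Every team then receives $q$, and the total flow on the links is $m$, which contradicts $x_p(T)<1$.
Hence $x$ is a fractional allocation, and $x_i(P)=q$ for all $i$.
Lemma~\ref{lem:round} with $U=P$ yields ex post balancedness.

\medskip
\emph{Participant-justified EF:}
A violation would give $q\le r_p<\pi\nd pi\le\pi\nd ip<q$ by \eqref{eq:part} and \eqref{eq:team}.
The ex post property follows because the lottery only uses pairs with $x_{pi}>0$.

\medskip
\emph{Team-justified SD-EF and SD-EF1:}
If $x_{pj}>0$ and $i\succsim_p j$, then $\pi\nd ip\ge\pi\nd pi\ge\pi\nd pj=\pi\nd jp$.
Thus,
\begin{equation}
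\label{eq:load}
x_{pj}>0\text{ and }i\succsim_p j\ \Longrightarrow\ x_i(U_i(p))\ge x_j(U_j(p)).
\end{equation}
Let $U$ be an upper set of $i$, and let $Q=\{p\in U\cap W_{ij} : x_{pj}>0\}$.
If $Q$ is empty, there is nothing to prove.
Otherwise, let $p$ be a member of $Q$ whom $j$ likes least.
Then $Q\subseteq U_j(p)$ and $U_i(p)\subseteq U$, so
\[
x_j(U\cap W_{ij})\le x_j(U_j(p))\le x_i(U_i(p))\le x_i(U).
\]
Likewise, every allocation $A$ in the support satisfies
\[
|A_j\cap U\cap W_{ij}|\le\lceil x_j(U_j(p))\rceil\le\lceil x_i(U)\rceil\le|A_i\cap U|+1.
\]

\emph{PO:}
Suppose that all parties weakly prefer a fractional allocation $y$ to $x$, and one does so strictly.
Every team receives at least $q$ in $y$, and hence exactly $q$.
Fix a team $i$, and lay out its shares in $x$ and in $y$ along two copies of $[0,q]$, in decreasing order of preference.
At almost every point, $i$ weakly prefers the participant from $y$ to the participant from $x$.
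If $i$ strictly prefers $y$, this comparison is strict on a set of positive length.
By \eqref{eq:team},
\[
\sum_p y_{pi}\,\pi\nd ip\le\sum_p x_{pi}\,\pi\nd ip,
\]
with strict inequality if $i$ strictly prefers $y$.
In the same way, \eqref{eq:part} gives $\sum_i y_{pi}\,\pi\nd pi\ge\sum_i x_{pi}\,\pi\nd pi$ for every $p$, with strict inequality if $p$ strictly prefers $y$.
Summing over all parties, we obtain the contradiction
\[
0\le\sum_{p,i}y_{pi}\bigl(\pi\nd ip-\pi\nd pi\bigr)<\sum_{p,i}x_{pi}\bigl(\pi\nd ip-\pi\nd pi\bigr)=0.
\]
Finally, if an allocation $A$ with probability $\delta>0$ had a Pareto improvement $A'$, then $x+\delta(A'-A)$ would be a Pareto improvement of $x$.
\end{proof}

Algorithm~\ref{alg:main} uses distinct thresholds for the sake of incentives.
With equal thresholds, we instead obtain the mirror image of team-justified SD-EF for the participants.

\begin{proposition}
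\label{prop:both}
If $r_p=q$ for all $p$, then the lottery has all the properties in Theorem~\ref{thm:main}, and moreover
$x_p(J)\ge x_{p'}(\{j\in J : p\succsim_j p'\})$
for all participants $p,p'$ and all upper sets $J$ of~$p$.
\end{proposition}

\begin{proof}
Among the teams $j\in J$ with $p\succsim_j p'$ and $x_{p'j}>0$, take one that $p'$ likes least; if there is none, the inequality is trivial.
By \eqref{eq:team}, $\pi\nd pj\le\pi\nd jp\le\pi\nd j{p'}=\pi\nd{p'}j$.
Since $p$ and $p'$ have the same function $\varphi$, \eqref{eq:sums} gives $x_p(J)\ge x_p(U_p(j))\ge x_{p'}(U_{p'}(j))$, and the last term bounds the right-hand side.
\end{proof}

\subsection{Computing the Least Equilibrium}
\label{sec:compute}

We use the following comparison several times.

\begin{lemma}
\label{lem:cut}
Let $(\pi,x)$ and $(\pi',x')$ be states with excesses $\ex$ and $\ex'$, where $x$ respects $\ell$ and $x'$ respects $\ell'$.
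Let $S\subseteq V$, and suppose that
\begin{enumerate}
\item[(i)] $\ell-\ell'$ is strictly larger at every node in $S$ than at every node outside $S$;
\item[(ii)] $\varphi_v(\pi_v)\ge\varphi_v(\pi'_v)$ for $v\in S$, and $\varphi_v(\pi_v)\le\varphi_v(\pi'_v)$ for $v\notin S$.
\end{enumerate}
Then $\ex(S)\le\ex'(S)$.
\end{lemma}

\begin{proof}
If a link from $u$ to $w$ enters $S$, then $\ell_w-\ell_u>\ell'_w-\ell'_u\ge0$, so it carries no flow in $x$.
If it leaves $S$, then $\ell'_w-\ell'_u>\ell_w-\ell_u\ge0$, so it carries no flow in $x'$.
Together with (ii), this shows that in the first state, every link or path arc entering $S$ carries at most as much flow as in the second, and every one leaving $S$ carries at least as much.
\end{proof}

Equilibrium prices need not be unique, so we let every node leak a little.
Throughout, $\lambda$ is the reciprocal of a positive integer.
A \emph{$\lambda$-equilibrium} is a pre-equilibrium with $\ex(v)=\lambda\pi_v$ for all~$v$.

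We first solve a coarse version of this problem.
Let $G_0=\{0,q,q+1,\dots,H\}$.
A \emph{grid} is a finite set of rationals $G=\{g_0<\dots<g_k\}$ with $G_0\subseteq G\subseteq[0,H]$.
Its \emph{cells} are
\[
C_0=\{g_0\},\quad C_1=[g_0,g_1],\quad C_2=\{g_1\},\quad C_3=[g_1,g_2],\quad\dots,\quad C_{2k}=\{g_k\}.
\]
Each $\varphi_v$ is affine on each cell.
A \emph{$G$-solution} is a state $(\pi,x)$ together with labels $\ell_v\in\{0,\dots,2k\}$ such that $x$ respects $\ell$, and $\pi_v\in C_{\ell_v}$ and $\ex(v)=\lambda\pi_v$ for all $v$.
In other words, prices with the same label are treated as equal.

\begin{lemma}
\label{lem:coarse}
A $G$-solution exists and can be computed in time polynomial in $n$, $m$, and the encoding lengths of $G$ and $\lambda$.
\end{lemma}

\begin{proof}
We maintain labels with $\ell\nd pi\le\ell\nd ip$ for all $p$ and $i$, for which the following linear program is feasible:
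\[
\text{maximize }\sum_v\pi_v\quad\text{subject to}\quad x\ge0,\quad x\text{ respects }\ell,\quad \pi_v\in C_{\ell_v}\text{ and }\ex(v)\ge\lambda\pi_v\text{ for all }v.
\]
Initially all labels are $0$, and $\pi=0$, $x=0$ is feasible.

While the program is feasible, no label equals $2k$.
Indeed, a participant node with price $H$ receives at most $1$ and sends out at least $1$, so its excess is less than $\lambda H$.
A team node with label $2k$ therefore receives no flow on links.
It receives at most $q$ along its path and sends out $q$, so its excess is also less than $\lambda H$.

Take an optimal solution.
If $\ex(v)=\lambda\pi_v$ for all $v$, we are done.
Otherwise, choose $u$ with $\ex(u)>\lambda\pi_u$.
Let $R$ be the set of nodes reachable from $u$ by going forward along links whose ends have equal labels and backward along links with positive flow.
All nodes in $R$ have the same label $h<2k$.

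We claim that $\pi_v=\max C_h$ for all $v\in R$.
If this fails for $v$, move a small amount $\delta>0$ of excess from $u$ to $v$ along such a path, and raise $\pi_v$ by $\delta/2$.
Raising the price lowers $\ex(v)-\lambda\pi_v$ by at most $(1+\lambda)\delta/2\le\delta$ and lowers no other excess.
The new solution is feasible and better, a contradiction.

Now increase the label of every node in $R$ by one.
A link with positive flow has both ends or neither end in $R$.
A link leaving $R$ had a strictly larger label at its head.
Hence $x$ respects the new labels, and since $\max C_h\in C_{h+1}$, the current solution remains feasible.
Labels only increase, so we solve at most $2k|V|$ linear programs.
\end{proof}

Next, we relate $\lambda$-equilibria to equilibria.
Let $d=|V|+mn$ and $\Delta=n\cdot d!$, and note that $|V|\le 2mn$.
A \emph{$D$-fraction} is a rational number with denominator at most $D$.
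An interval of length less than $1/D^2$ contains at most one $D$-fraction, which can be found in polynomial time by continued fractions \citep[Chapter~5]{GrotschelLoSc88}.

\begin{lemma}
\label{lem:least}
\begin{enumerate}
\item[(a)] A $\lambda$-equilibrium exists, and all $\lambda$-equilibria have the same price vector $\pi^\lambda$.
\item[(b)] There is a least equilibrium price vector $\pi^0$.
\item[(c)] The entries of $\pi^0$ are $\Delta$-fractions, and those of $\pi^\lambda$ are $D$-fractions for $D=\Delta(1+1/\lambda)^d$.
\item[(d)] For every node $v$, we have $0\le\pi^0_v-\pi^\lambda_v\le\lambda|V|H^2\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $G$-solutions for grids whose mesh tends to zero.
They are bounded, as $x_{pi}\le1$.
In each of them, $\pi\nd pi-\pi\nd ip$ is at most the mesh, and so is its absolute value when $x_{pi}>0$.
Any limit point is therefore a $\lambda$-equilibrium.
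Given two $\lambda$-equilibria with prices $\pi$ and $\pi'$, apply Lemma~\ref{lem:cut} with the prices as labels and $S=\{v:\pi_v>\pi'_v\}$.
We get $\lambda\sum_{v\in S}\pi_v\le\lambda\sum_{v\in S}\pi'_v$, so $S$ is empty.
By symmetry, $\pi=\pi'$.

(b) If $\pi'$ is the price vector of an equilibrium, the same argument gives $\lambda\sum_{v\in S}\pi^\lambda_v\le0$ for $S=\{v:\pi^\lambda_v>\pi'_v\}$, so $\pi^\lambda\le\pi'$.
Any limit point of $\lambda$-equilibria as $\lambda\to0$ is an equilibrium, and its price vector is thus the least one.

(c) Given a pre-equilibrium $(\pi,x)$, fix for every $v$ an interval between consecutive points of $G_0$ that contains $\pi_v$.
Let $K(\pi,x)$ be the set of pre-equilibria whose prices lie in these intervals, which have equal prices at the ends of every link used by $x$, and which use no other link.
This is a polytope in $d$ variables, on which all excesses are affine.
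Its constraints have coefficients in $\{0,\pm1\}$ and right-hand sides in $\frac1n\mathbb Z$.
By Cramer's rule, the coordinates and the total excess of each vertex are $\Delta$-fractions.

For an equilibrium $(\pi^0,x)$, the equilibria in $K(\pi^0,x)$ form a face.
A vertex of this face that minimizes the sum of the prices must have price vector $\pi^0$.
For a $\lambda$-equilibrium $(\pi^\lambda,x)$, add the equations $\ex(v)/\lambda=\pi_v$ to $K(\pi^\lambda,x)$.
Their coefficients are integers of absolute value at most $1+1/\lambda$.
Every vertex of the resulting polytope has price vector $\pi^\lambda$ by (a), and Cramer's rule applies again.

(d) The lower bound was shown in (b).
Write a $\lambda$-equilibrium $(\pi^\lambda,x)$ as a convex combination of the vertices of $K(\pi^\lambda,x)$, and let $\theta$ be the total weight of the vertices that are not equilibria.
Each of these has total excess at least $1/\Delta$, so $\theta/\Delta\le\lambda|V|H$.
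All other vertices have prices at least $\pi^0$.
Hence $\pi^\lambda_v\ge(1-\theta)\pi^0_v\ge\pi^0_v-\theta H$.
\end{proof}

It remains to find $\pi^\lambda$ for an exponentially small $\lambda$.
A uniform grid fine enough for this purpose would be too large, so Algorithm~\ref{alg:refine} builds the grid adaptively.

\begin{algorithm}[ht]
\DontPrintSemicolon
$\lambda\leftarrow1/(\lfloor|V|H^2\Delta^3\rfloor+1)$, \ $D\leftarrow\Delta(1+1/\lambda)^d$, \ $G\leftarrow G_0$\;
Compute a $G$-solution $(\pi,x,\ell)$.\;
\While{$\pi$ is not the price vector of a $\lambda$-equilibrium}{
  \ForEach{cell $[g,g']$ whose index is odd and is the label of some node}{
    \lIf{$g'-g\ge1/D^2$}{add $(g+g')/2$ to $G$}
    \lElse{add to $G$ the $D$-fraction in $(g,g')$, if there is one}
  }
  Compute a $G$-solution $(\pi,x,\ell)$ for the new grid.\;
}
\lForEach{$v\in V$}{$\pi^0_v\leftarrow$ the $\Delta$-fraction in $[\pi_v,\ \pi_v+\lambda|V|H^2\Delta]$}
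\Return an equilibrium with prices $\pi^0$
\caption{Adaptive refinement}
\label{alg:refine}
\end{algorithm}

The next lemma is the reason why this works.
However inaccurate a $G$-solution may be, it places some node in the correct cell, and that cell still needs refining.

\begin{lemma}
\label{lem:hit}
Let $(\pi,x,\ell)$ be a $G$-solution with $\pi\ne\pi^\lambda$.
Then there is a node $v$ such that $\ell_v$ is odd and $\pi^\lambda_v$ lies in the interior of $C_{\ell_v}$.
\end{lemma}

\begin{proof}
Let $(\pi^\lambda,x')$ be a $\lambda$-equilibrium.
Let $\ell'_v$ be the index of the cell $\{\pi^\lambda_v\}$ if $\pi^\lambda_v\in G$, and the index of the cell with $\pi^\lambda_v$ in its interior otherwise.
This label is a nondecreasing function of the price, so $x'$ respects $\ell'$.

Suppose that the lemma fails.
Then $\ell_v=\ell'_v$ only when this label is even, in which case $\pi_v=\pi^\lambda_v$.
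For $S=\{v:\ell_v>\ell'_v\}$, we therefore have $\pi_v\ge\pi^\lambda_v$ on $S$ and $\pi_v\le\pi^\lambda_v$ outside $S$.
Lemma~\ref{lem:cut} gives $\lambda\sum_{v\in S}\pi_v\le\lambda\sum_{v\in S}\pi^\lambda_v$, so the two price vectors agree on $S$.
Thus $\pi\le\pi^\lambda$.
Exchanging the roles of the two states gives $\pi\ge\pi^\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compute}]
Existence is Lemma~\ref{lem:least}(b).
Consider Algorithm~\ref{alg:refine}, and note that $\log(1/\lambda)$ and $\log D$ are polynomial in $n$ and $m$.
For fixed prices, the condition of the while-loop is a linear feasibility problem in the flows.
By Lemma~\ref{lem:least}(a), the loop stops exactly when $\pi=\pi^\lambda$.

By Lemma~\ref{lem:hit}, each iteration refines, for some node $v$, the cell that has $\pi^\lambda_v$ in its interior.
If this cell has length at least $1/D^2$, it is halved.
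Otherwise $\pi^\lambda_v$ itself is added to $G$, by Lemma~\ref{lem:least}(c), and $v$ never plays this role again.
Points are never removed from $G$, so each node plays this role at most $\log_2(HD^2)+2$ times.
The number of iterations is therefore polynomial.

Each iteration adds at most $|V|$ points to $G$.
Each added point is either a $D$-fraction or the result of at most $\log_2(HD^2)+1$ successive halvings of a cell of $G_0$.
Hence $G$ has polynomial encoding length throughout, and each iteration takes polynomial time by Lemma~\ref{lem:coarse}.

Finally, $\lambda|V|H^2\Delta<1/\Delta^2$, so Lemma~\ref{lem:least}(c) and (d) show that the rounding step recovers $\pi^0$.
The flows are then found by linear programming.
\end{proof}

\section{Strategyproofness for Participants}
\label{sec:SP}

We first establish the incentive properties of Algorithm~\ref{alg:main}, and then show that they cannot be strengthened to strategyproofness in expectation.

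\begin{theorem}
\label{thm:SP}
Algorithm~\ref{alg:main} is maximin group-strategyproof.
For $n=2$, it is also SD-strategyproof.
\end{theorem}

Let $I$ be an instance, and let $I'$ be obtained from $I$ by changing the preferences of a nonempty set $X$ of participants.
Both instances use the thresholds of Algorithm~\ref{alg:main}, so the intervals $[r_p,r_p+1]$ are pairwise disjoint and lie above $q$.
Below, $\nd pi$ always refers to the network of $I$.

\begin{lemma}
\label{lem:coalition}
Let $(\pi,y)$ be a pre-equilibrium of $I$ and $(\pi',x')$ an equilibrium of $I'$.
There are sets $J_p\subseteq T$ for $p\in X$ such that
\[
\sum_{p\in X}y_p(J_p)\ge\sum_{p\in X}x'_p(J_p),
\]
and $J_p$ contains every team $i$ with $x'_{pi}>0$ and $\pi\nd pi>r_p$.
\end{lemma}

\begin{proof}
Deleting the nodes and links of the members of $X$ from the two networks leaves the same network $N$.
Define $\rho(z)=r_p$ if $z\in[r_p,r_p+1]$ for some $p\in X$, and $\rho(z)=z$ otherwise.
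This function is nondecreasing, so within $N$, the flows $y$ respect $\rho\circ\pi$ and the flows $x'$ respect $\rho\circ\pi'$.
For every node $v$ of $N$, the function $\varphi_v$ is constant on each interval that $\rho$ collapses, so $\varphi_v\circ\rho=\varphi_v$.

Let $S$ be the set of nodes $v$ of $N$ with $\rho(\pi_v)\ge\rho(\pi'_v)$, and let $J_p=\{i:\nd ip\in S\}$.
The proof of Lemma~\ref{lem:cut} applies verbatim to $N$.
Excesses in $N$ differ from those in the full networks only by the flow on the deleted links, so
\[
\ex(S)-\sum_{p\in X}y_p(J_p)\le\ex'(S)-\sum_{p\in X}x'_p(J_p).
\]
Since $\ex(S)\ge0=\ex'(S)$, the inequality in the lemma follows.

Now let $p\in X$, $x'_{pi}>0$, and $\pi\nd pi>r_p$.
Then $\pi\nd ip>r_p$.
In $I'$, the node of $p$ that sends flow to $i$ passes less than one unit along her path, so its price is below $r_p+1$, and this price equals $\pi'\nd ip$.
Thus $\rho(\pi\nd ip)\ge r_p\ge\rho(\pi'\nd ip)$, which means that $i\in J_p$.
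\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SP}]
Let $(\pi^0,x)$ and $(\pi',x')$ be the equilibria computed for $I$ and $I'$.
We apply Lemma~\ref{lem:coalition} to $(\pi',x')$ and a $\lambda$-equilibrium $(\pi^\lambda,y)$ of $I$.
By Lemma~\ref{lem:least}(d), $\pi^\lambda\to\pi^0$ as $\lambda\to0$.

Suppose that the worst outcome of every $p\in X$ improves.
Then each team $i$ with $x'_{pi}>0$ is strictly better for $p$ than some team $j$ with $x_{pj}>0$, so $\pi^0\nd pi>r_p$ by \eqref{eq:part}.
For small $\lambda$, we also have $\pi^\lambda\nd pi>r_p$ for all these pairs, and hence $x'_p(J_p)=1$ for every $p\in X$.
On the other hand, each $p\in X$ has a node with positive price and thus positive excess, so $y_p(T)<1$.
This contradicts Lemma~\ref{lem:coalition}.

Now let $n=2$ and $X=\{p\}$.
A violation of SD-strategyproofness means that $p$ strictly prefers one team $i$ to the other and $x'_{pi}>x_{pi}$.
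Then $x'_{pi}>0$ and $x_{pi}<1$.
As before, for small $\lambda$ we have $i\in J_p$ and $y_p(T)<1$.
Moreover, $y_{pi}\le1-\varphi_{\nd pi}(\pi^\lambda\nd pi)$, which tends to $x_{pi}$ by \eqref{eq:sums}, so $y_{pi}<x'_{pi}$ for small $\lambda$.
Whether $J_p=\{i\}$ or $J_p=T$, we get $y_p(J_p)<x'_p(J_p)$, again contradicting Lemma~\ref{lem:coalition}.
\end{proof}

Call a mechanism \emph{$\varepsilon$-fair} if its lottery always has ex ante team envy at most $\varepsilon$ and is ex post balanced, participant-justified EF, and team-justified SD-EF1.
Algorithm~\ref{alg:main} is $0$-fair, and the mechanism in Proposition~\ref{prop:half} is $\frac12$-fair and SD-strategyproof.
The following lower bounds do not assume PO or any bound on the running time.

\begin{theorem}
\label{thm:lower}
Consider an $\varepsilon$-fair mechanism for $n$ teams.
\begin{enumerate}
\item[(a)] If $n\ge3$ and the mechanism is weakly SD-strategyproof, then $\varepsilon\ge1/9$.
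\item[(b)] If $n\ge3$ and the mechanism is SD-strategyproof, then $\varepsilon\ge1/3$.
\item[(c)] If $n\ge4$ and the mechanism is SD-strategyproof, then $\varepsilon\ge1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Our instances have $m=2n$, so every team receives two participants.
We repeatedly use participant-justified EF in the following form: if a participant strictly prefers team $i$ to her own team, then $i$ likes both of its members at least as much as her.
It suffices to treat $n=3$ in (a) and (b), and $n=4$ in (c).
Indeed, we may add a team together with two participants so that the team and these two rank each other strictly above everyone else, and all existing parties rank them last.
The new team then always receives these two participants.
In the lists below, unlisted parties are tied in last place.

\medskip
\emph{Parts (a) and (b):}
There are six participants $a,b,f,g,p,z$, of whom $z$ is completely indifferent.
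The preferences of the parties other than $p$ are
\[
\begin{array}{llll}
1\colon\ (a,b)\succ f\succ p, & 2\colon\ (a,b)\succ p, & 3\colon\ p\succ g\succ b, &\\[1mm]
a\colon\ (1,2), & b\colon\ 3, & f\colon\ 1, & g\colon\ 3.
\end{array}
\]
In every instance that we consider, $p$ ranks team~$1$ strictly first.
We always have $g\in A_3$.
If $p\notin A_3$, then $b\in A_3$, hence $f\in A_1$, and the second member of $A_1$ is $p$ or $a$.
If $p\in A_3$, then $A_1\subseteq\{a,b,f\}$, and $A_1=\{a,b\}$ would violate team-justified SD-EF1 for team~$2$.
This leaves three types of allocations:
\begin{enumerate}
\item[(1)] $(\{f,p\},\{a,z\},\{g,b\})$;
\item[(2)] $(\{f,a\},\{p,z\},\{g,b\})$;
\item[(3)] $A_3=\{g,p\}$, $f\in A_1$, $z\in A_2$, and teams $1$ and $2$ each receive one of $a,b$.
\end{enumerate}

If $p$ reports $1\succ2\succ3$, then type (3) is impossible, because $p$ would have justified envy toward~$z$.
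Let $\alpha'$ be the probability of type (1) under this report.
The envy of team~$2$ toward team~$1$ on the upper set $\{a,b\}$ is $1-2\alpha'$, so $\alpha'\ge(1-\varepsilon)/2$.

Suppose that the true preference of $p$ is $1\succ(2,3)$, and let $\alpha,\beta,\gamma$ be the probabilities of types (1), (2), (3) under truthful reporting.
The envy of team~$1$ toward team~$2$ on $\{a,b\}$ is $\alpha-\beta$, and that of team~$3$ toward team~$2$ on $\{p\}$ is $\beta-\gamma$.
Both are at most $\varepsilon$, so $1=\alpha+\beta+\gamma\ge3\alpha-3\varepsilon$.
Since $p$ has only two indifference classes, weak SD-strategyproofness requires $\alpha\ge\alpha'$.
Hence $1/3+\varepsilon\ge(1-\varepsilon)/2$, which proves (a).

If instead the true preference is $1\succ3\succ2$, then type (2) is impossible, because $p$ would have justified envy toward $b$.
Thus $\beta=0$ and $\alpha\le\varepsilon$.
SD-strategyproofness requires $\alpha\ge\alpha'$, so $\varepsilon\ge(1-\varepsilon)/2$, which proves (b).

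\medskip
\emph{Part (c):}
There are eight participants $a,b,f,f',g,p,p',z$, of whom $z$ is completely indifferent.
Let $I'$ be the instance with preferences
\[
\begin{array}{llll}
1\colon\ (a,b)\succ f\succ p, & 2\colon\ (a,b)\succ f'\succ p', & 3\colon\ g\succ(p,p')\succ b, & 4\colon\ (p,p'),\\[1mm]
a\colon\ (1,2), & b\colon\ 3\succ(1,2), & p\colon\ 1\succ4, & p'\colon\ 2\succ4,\\[1mm]
f\colon\ 1, & f'\colon\ 2, & g\colon\ 3. &
\end{array}
\]
We have $g\in A_3$, $p\in A_1\cup A_4$, and $p'\in A_2\cup A_4$, and consequently $b\in A_3$.
Also $a\in A_1\cup A_2$.
If $a\in A_2$, then $p\in A_1$, and if $a\in A_1$, then $p'\in A_2$.
One of the events $p\in A_1$ and $p'\in A_2$ therefore has probability at least $1/2$.
The two cases are symmetric, so assume that it is the first.

Let $I$ be the instance in which the preference of $p$ is $1\succ3$ instead.
We still have $g\in A_3$, $p'\in A_2\cup A_4$, and $a\in A_1\cup A_2$, and it follows that $p\in A_1\cup A_3$.
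If $p\in A_1$, then $A_1=\{f,p\}$, $a\in A_2$, and $b\in A_3$.
If $p\in A_3$, then $A_3=\{g,p\}$ and $b\in A_1\cup A_2$, and by team-justified SD-EF1, teams $1$ and $2$ each receive one of $a,b$.
Hence the ex ante envy of team~$1$ toward team~$2$ on $\{a,b\}$ equals the probability that $p\in A_1$.
By SD-strategyproofness, this probability is at least its value in $I'$, and so $\varepsilon\ge1/2$.
\end{proof}

\section{Discussion}

We have shown that justified envy among teams can be removed entirely in expectation, in polynomial time, while every realized allocation keeps the fairness and efficiency guarantees of the deterministic algorithm.
The cost lies in incentives.
By Theorems~\ref{thm:SP} and~\ref{thm:lower}, a $0$-fair and SD-strategyproof mechanism exists if and only if there are at most two teams.
For four or more teams, Proposition~\ref{prop:half} is optimal among SD-strategyproof mechanisms, whereas maximin group-strategyproofness allows the envy to vanish.

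Equal team sizes are not essential.
Suppose that the teams have integer quotas $q_1,\dots,q_n$ summing to $m$.
Use $\varphi_v(z)=\min\{z,q_i\}$ at the nodes of team $i$, and define the thresholds and $H$ with $q=\max_i q_i$.
After adding the quotas to $G_0$, the only substantive change in the proofs of Theorems~\ref{thm:compute}, \ref{thm:main}, and~\ref{thm:SP} is that the conclusion of \eqref{eq:load} becomes $x_i(U_i(p))\ge\min\{q_i,x_j(U_j(p))\}$.
Every team then fills its quota, and the envy of team $i$ is measured with the count for team $j$ capped at $q_i$.

We leave two questions open.
For exactly three teams, we have only shown that the optimal ex ante envy of an SD-strategyproof mechanism lies between $1/3$ and $1/2$.
In addition, Algorithm~\ref{alg:refine} solves many linear programs over long numbers, and we have made no attempt to optimize its running time.
A fast combinatorial algorithm for the least equilibrium would be valuable in applications.

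\end{document}
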